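# Chaotic Itinerancy as a Random Walk, and Lifetimes of Neutral Attractors, in a Symmetrical Replicator Equation with Mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The seven-species replicator equation of Hashimoto and Ikegami is studied analytically at small mutation rate $\mu$. Its neutral attractors are shown to decay, and their lifetimes are determined up to constant factors. In a parameter region containing the values originally simulated, chaotic itinerancy is proved for all sufficiently small $\mu$: every infinite itinerary of the three attractor ruins occurs, and the topological entropy is positive. For randomly chosen initial states near a ruin, the itinerary converges to a random walk. The lifetimes are then $\mu^{-\gamma_i}$, with asymptotically independent random exponents $\gamma_i$ that fill the interval $(0,1/2)$.

KEYWORDS: chaotic itinerancy, replicator dynamics, Lotka–Volterra equation, mutation, limit theorem

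&nbsp;

Replicator equations, and the equivalent Lotka–Volterra equations [1], can have attracting heteroclinic cycles. May and Leonard [2] gave the basic example, and Chawanya [3] found irregular motion near networks of such cycles.

Hashimoto and Ikegami [4] added mutation to a symmetrical network of seven saddles. Their simulations showed an orbit lingering near the ruin of one of three cycles and then jumping irregularly to another, the behavior known as chaotic itinerancy [5]. By a linear approximation they found three neutral families of periodic motions at $\mu\to+0$. They described a slow drift along these families, but derived neither its sign nor its speed.

Piecewise affine limits of logarithmic abundances have since been established for models with rare mutation [6, 7], and related limits are used for large communities with migration [8]. They describe times of order $\log(1/\mu)$, during which an orbit does not leave a ruin. Piecewise linear maps also describe unperturbed networks [9]. Strange attractors have been proved under periodic forcing [10], and random switching has been derived when noise is supplied from outside [11, 12]. Work on deterministic chaotic itinerancy remains largely numerical [13], and we know of no proof of it for the equation of ref. 4.

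In this letter we give such a proof and obtain the statistics of the itinerancy. The neutral families are those of ref. 4. We borrow the ideas of slow passage from intermittency theory [14], of standard curves and growth estimates from hyperbolic dynamics [15], and of linearizing coordinates from iteration theory [16]. All estimates that we need are proved below.

&nbsp;

With $i\in\mathbb Z_7$ and $Q=\{1,2,4\}$, the equation is

$$\dot x_i=x_i\Big[1-x_i-a\sum_{\sigma\in Q}x_{i+\sigma}-b\sum_{\sigma\in Q}x_{i-\sigma}\Big]-6\mu x_i+\mu\sum_{j\ne i}x_j , \tag{1}$$

where $0<b<1$ and $a+b>2$. It is invariant under $i\mapsto i+1$ and $i\mapsto 2i$. Put

$$h=1-b,\qquad r=\frac{a-1}{h}>1,\qquad q_*=\frac1{r+1},\qquad L=\log\frac1\mu ,$$

and let $\lambda$ be the positive root of $\lambda^2=(r+1)\lambda+1$. The values $a=1.2$, $b=0.9$ of ref. 4 give $r=2$.

A *step* is a maximal time interval during which one species $k$ is the most abundant. Its *length* is $T=h\int x_k\,dt$. If the preceding dominant species was $k-\sigma$, with $\sigma\in Q$, we call $\sigma$ the *increment*.

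The state at the start of a step is $w=(y_A,\dots,y_E,z)$, where $z=x_k$ and $y_j=\log(x_j/\mu x_k)$. The labels $A,B,C,D,E$ stand for the species $k+\sigma$, $k+2\sigma$, $k+4\sigma$, $k-2\sigma$, $k-4\sigma$. We use the same letters for the *levels* $y_j/L$. We consider only states with

$$1/(2+6a)\le z\le2,\qquad x_j\ge c_0\mu x_k .$$

For a small constant $c_0>0$ these conditions are preserved, by eq. (5) below.

The species $A,B,C$ grow during the step, and the highest of them is the *leader*. A state is *$\kappa$-regular* if all five levels are at most $1-\kappa$ and the leader exceeds the other two growing levels by $\kappa$. We shall see that, as $\mu\to0$, a step maps the levels to

$$\big(B+\ell,\ (E-r\ell)_+,\ (D-r\ell)_+,\ (1-r\ell)_+,\ C+\ell\big),\qquad \ell=1-A, \tag{2}$$

if $A$ leads, and to

$$\big(C+\ell,\ (1-r\ell)_+,\ (E-r\ell)_+,\ (D-r\ell)_+,\ A+\ell\big),\qquad \ell=1-B, \tag{3}$$

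if $B$ leads. Here $\ell=\lim T/L$. The increment is kept in (2) and doubled modulo 7 in (3). Define

$$X(q,B)=\big(q,\ B,\ 0,\ (1-rq)_+,\ q\big).$$

For $q_*<q<1-q_*$, the map (2) exchanges $X(q,0)$ and $X(1-q,0)$. These are the neutral motions of ref. 4, with one family for each increment.

**Theorem 1.** *Let $r>1$ and let $J\subset(q_*,1/2)$ be compact. There are $\eta,\delta_0>0$ with the following property for small $\mu$. Suppose the initial levels are within $\eta$ of some $X(q_0,0)$ with $q_0\in J$, and put $q=A-B$. Then the orbit keeps its increment until a step is shorter than $(q_*-\delta_0)L$. The time this takes is within constant factors of*

$$\frac{L}{\mu^{(r+1)q-1}+L\mu^{q}}=\mu^{-\gamma(q)+o(1)},\qquad \gamma(q)=\min\{(r+1)q-1,\ q\}. \tag{4}$$

A *visit to the ruin $\sigma$* is a maximal run of at least $L$ steps with increment $\sigma$. Let $\sigma_i$ and $\Theta_i$ be the increment and the duration of the $i$-th visit, $i\ge0$. Put

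$$\rho_i=\sigma_i/\sigma_{i-1}\in Q\pmod 7,\qquad \gamma_i=L^{-1}\log\Theta_i .$$

Thus $\rho_i=1$ means a return to the same ruin after an excursion.

**Theorem 2.** *Let $r\ge2$. Fix $q_0\in(q_*,1/2)$ and a small $\eta>0$. Choose $w$ uniformly among the states with $z\in[1/2,1]$ and with nonnegative levels within $\eta$ of $X(q_0,0)$. Let $\mu\to0$ with $\log_\lambda L\to\omega$ modulo 1. For every $n$:*

1. *the visits $0,\dots,n$ are completed with probability tending to one, and the gaps between them are $O(L)$ in probability;*
2. *the pairs $(\rho_i,\gamma_i)$, $1\le i\le n$, converge in law to independent variables with a common law $\Pi_\omega$.*

*The law $\Pi_\omega$ depends only on $r$ and $\omega$. It is absolutely continuous and has full support in $Q\times(0,1/2)$.*

Every sequence $\mu\to0$ has a subsequence of this kind. In the limit, $\sigma_i$ is a random walk on the cyclic group $Q$.

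**Theorem 3.** *Let $r\ge2$, and fix finitely many targets $\{\rho\}\times H$, where $\rho\in Q$ and $H\subset(0,1/2)$ is a nonempty open interval. For all sufficiently small $\mu$, every infinite sequence of these targets is realized by the pairs $(\rho_i,\gamma_i)$ of some orbit. The flow of (1) has positive topological entropy.*

&nbsp;

We begin with a single step. Let $M_{ij}=1$ if $i-j\in Q$, $M_{ij}=-r$ if $j-i\in Q$, and $M_{ii}=0$. Use the ratios $u_j=x_j/x_k$, their sum $U=\sum_{j\ne k}u_j$, the variable $z=x_k$, and the time $ds=hz\,dt$. Then (1) becomes exactly

$$\begin{aligned}
u_j'&=u_j\Big[M_{jk}+\sum_{l\ne k}(M_{jl}-M_{kl})u_l-\nu\Big]+\nu,\qquad \nu=\frac{\mu(1+U)}{hz},\\
hz'&=1+\mu(U-6)-z\Big[1+\sum_{l\ne k}(1-hM_{kl})u_l\Big].
\end{aligned}\tag{5}$$

Denote the predecessor by $k_-$ and the leader by $k_+$. Write $v=u_{k_-}$, $u=u_{k_+}$ and $W=U-u-v$.

**Lemma 1.** *Let $w$ be $\kappa$-regular and $\mu$ small. The step ends with the takeover by $k_+$, and $\varepsilon:=e^{-T}+\mu e^T+\max W=O(\mu^\kappa)$. Moreover*

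$$\begin{aligned}
T&=-\log\big(g_{k_+}u(0)\big)+O(\varepsilon),\qquad z(T)=z_*+O(\varepsilon),\\
u_j(T)&=g_je^{T}\big[u_j(0)+\mu K_j(z(0))-\mu\chi_jTe^{-T}\big](1+O(\varepsilon))&&(M_{jk}=1,\ j\ne k_+),\\
u_j(T)&=\big[g_je^{-rT}u_j(0)+\mu K_j\big](1+O(\varepsilon))&&(M_{jk}=-r).
\end{aligned}\tag{6}$$

*The coefficients depend only on $a,b$ and the relative positions of the species, apart from the indicated analytic dependence on $z(0)$. We have $g_j,K_j,z_*>0$, and $\chi_j>0$ if $j-k_+\in Q$. The step map and these estimates extend holomorphically to a polydisc of fixed radius about $w$.*

*Proof.* Let $G_j(s)$ be the exponential of the integral over $[0,s]$ of the first bracket in (5). Then

$$u_j(s)=G_j(s)\Big[u_j(0)+\int_0^s\nu/G_j\Big]. \tag{7}$$

As long as all $u_j\le1$ and $\int U\le3$, we have $s=O(L)$ and $G_j\asymp e^{M_{jk}s}$. Hence $u_j\asymp e^su_j(0)$ for the growing species, and $u_j\asymp e^{-rs}u_j(0)+\mu$ for the others. It follows that $W$, $\int W$ and $\int uv$ are $O(\mu^\kappa)$.

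Integrating the equations for $v$ and $u$ now gives $r\int v\le1+o(1)$ and $\int u\le1+o(1)$. So the bound on $\int U$ is never reached. Also $v$ is small except for bounded $s$, where it decreases. Thus the step ends when $u=1$, and $u\asymp e^{s-T}$. The same bounds show that $\int W$, $\int uv$, $\max uv$ and $\int\nu$ are $O(\varepsilon)$.

Compare $v$ and $u$ with

$$v_0(s)=\frac r{(r+1)e^{rs}-1},\qquad u_0(s)=\frac1{(r+1)e^{-s}-r},$$

which solve $v_0'=-v_0(r+v_0)$ and $u_0'=u_0(1+ru_0)$. The terms omitted from (5) are $O(uv+W+\nu)$. The first equation is stable forward from $s=0$, and the second is stable backward from $s=T$. Therefore $v-v_0(s)$ and $u-u_0(s-T)$ are $O(\varepsilon)$ in both $L^\infty$ and $L^1$.

Let $z_-$ solve $hz_-'=1-z_-(1+bv_0)$ with $z_-(0)=z(0)$. Let $z_+$ be the bounded solution of $hz_+'=1-z_+(1+au_0)$ on $(-\infty,0]$. For $1<\beta<\min(r,1/h)$,

$$z_-=1+O(e^{-\beta s}),\qquad z_+=1-\frac a{1+h}u_0+O(u_0^2).$$

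The product $z_-(s)z_+(s-T)$ solves the equation for $z$ up to $(1-z_-)(1-z_+)+O(\varepsilon)=O(\varepsilon)$. By stability it equals $z+O(\varepsilon)$, so $z_*=z_+(0)$.

Put $\alpha_j^\pm=M_{jk_\pm}-M_{kk_\pm}$. We obtain $G_j(T)=g_je^{M_{jk}T}(1+O(\varepsilon))$ and

$$\nu/G_j=\mu e^{-M_{jk}s}f_j^-(s)\,f_j^+(s-T)\,(1+O(\varepsilon)),$$

where

$$f_j^-=\frac{1+v_0}{hz_-}e^{-\alpha_j^-\int_0^sv_0}=f_j^-(\infty)+O(e^{-\beta s}),$$

$$f_j^+=\frac{1+u_0}{z_+}e^{-\alpha_j^+\int_{-\infty}^su_0}=1+\Big(1+\frac a{1+h}-\alpha_j^+\Big)\frac{e^s}{r+1}+O(e^{2s}).$$

The number $f_j^-(\infty)$ is positive and independent of $z(0)$. Inserting these expressions in (7) gives (6). For a decaying species, $K_j=g_jf_j^-(\infty)\int_{-\infty}^0e^{rs}f_j^+$. For a growing species, $K_j=\int_0^\infty e^{-s}f_j^-$, and the $e^s$ term of $f_j^+$ produces the term in $Te^{-T}$. If $j-k_+\in Q$, then $\alpha_j^+=1+r$. Since $a=1+rh$,

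$$\chi_j=\frac{r-1}{(r+1)(1+h)}\,f_j^-(\infty)>0 .$$

Finally, perturb $w$ by a complex vector of small size $\epsilon_0$. Let $\Omega(s)$ be the largest relative change of the $u_j(s)$. By (5), $z$ and $\log G_j$ change by $O(\epsilon_0+\int_0^s(U+\mu)\Omega)$, and the relative change of $\nu$ has the additional term $O(U\Omega)$. The unperturbed terms of (7) are positive and $\nu/u_j=O(1)$. Hence $\Omega(s)=O(\epsilon_0+\int_0^s(U+\mu)\Omega)$, and Gronwall's inequality gives $\Omega=O(\epsilon_0)$.

Near $s=T$ the equations for $\log u_j$ and $z$ are bounded and holomorphic, and $u'(T)=1+r+o(1)$. So $u=1$ at a unique complex time within $O(\epsilon_0)$ of $T$. The estimates following (7) use only the moduli of the integrands, and thus persist. ∎

By Cauchy's estimates, each error bound also holds for the first two derivatives of the error. The same is true for any fixed number of consecutive steps. From now on $\kappa>0$ may decrease from line to line. Up to errors $O(\mu^\kappa)$ in $C^2$, the step is

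$$\begin{gathered}
T=L-y_{k_+}-\log g_{k_+},\qquad z\mapsto z_*,\\
y_j\mapsto T+\log g_j+\log\big(e^{y_j}+K_j(z)\big)\quad\text{or}\quad y_j\mapsto\log\big(g_je^{y_j-rT}+K_j\big),
\end{gathered}\tag{8}$$

for growing and decaying species respectively, with $y_{k_-}=L$. Division by $L$ and relabeling give (2) and (3).

This convergence also holds in $C^1$ along curves. Suppose the levels converge in $C^1$ to an affine segment of regular states, and $z/L\to0$ in $C^1$. Suppose also that each level, and each argument of $(\cdot)_+$, has constant sign on the segment, possibly zero. Then (8) shows that the image converges in $C^1$ to the image of the segment. Indeed, an exponent whose limit vanishes identically has derivative $o(L)$.

&nbsp;

We next determine the drift along a neutral family.

*Proof of Theorem 1.* By (8), the first two steps have lengths $L-y_A+O(1)$ and $qL+O(1)$. For any fixed number of further steps the lengths alternate between $(1-q)L$ and $qL$, up to $O(1)$. We discard a fixed number of steps and number the rest so that $\tau_m=T_{2m}$ are the short lengths.

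Suppose that $A$ leads in regular steps and that $T_n+T_{n+1}\ge(1/r+\kappa)L$. A former dominant species then passes through the positions $D,C,E,B,A$. On reaching $C$ it has decayed for two steps, so its ratio is a constant times $\mu(1+O(\mu^\kappa))$. Following it through the remaining positions with (6), we find

$$\begin{gathered}
T_n+T_{n+1}=\bar L-\log\big(1+\phi_n-\chi T_ne^{-T_n}\big)+O(\varepsilon_{n-1}+\varepsilon_n+\varepsilon_{n+1}),\\
\phi_n=c_\phi\,e^{T_{n-2}-rT_{n-1}}(1+O(\mu^\kappa)).
\end{gathered}\tag{9}$$

Here $\bar L-L$ and $c_\phi>0$ are constants. The constant $\chi$ is positive, because the species $B$ and $A$ differ by $\sigma\in Q$.

Put $\tau_*=(\bar L+\log c_\phi)/(r+1)$ and $\xi_m=\tau_*-\tau_m$. We claim that

$$\begin{gathered}
\xi_{m+1}=\xi_m+V_m+O(\hat V_m/L),\\
V_m=\log\big(1+e^{\xi_{m-1}+r\xi_m}\big)+\chi\tau_me^{-\tau_m},\qquad \hat V_m=\min(1,V_m).
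\end{gathered}\tag{10}$$

The short lengths stay below $(1/2-\kappa)L$, so $\phi_{2m}=O(\mu^\kappa\min(1,\phi_{2m+1}))$. Thus (9) gives

$$T_{2m+1}=\bar L-\tau_m+O(\mu^\kappa),\qquad \phi_{2m+1}=e^{\xi_{m-1}+r\xi_m}(1+O(\mu^\kappa)). \tag{11}$$

Now subtract (9) for $n=2m$ from (9) for $n=2m+1$, and distinguish two cases.

- If $\xi_m\le0$, neighboring lengths sum to $L+O(1)$. By (6), each of $e^{-T}$, $\mu e^T$ and $W$ is then $O(e^{-\tau_m})$ in the steps concerned. So is $T_{2m+1}e^{-T_{2m+1}}$. We have $e^{-\tau_m}=O(\hat V_m/L)$.
- If $\xi_m>0$, then $\xi_{m-1}>-1$ and $\hat V_m\asymp1$, while all errors are $O(\mu^\kappa)$.

This proves (10). In particular $\xi_m$ increases.

By (8), the levels after the short step $2m$ are

$$X\big(\tau_m/L,\ (\xi_{m-1}+r\xi_m)_+/L\big)+O(1/L). \tag{12}$$

For small $\delta_0$, these states and their images satisfy the assumptions of (9) as long as $\xi_m\le(r+3)^2\delta_0L$. By induction, (10) holds throughout that range.

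While $\xi_m\le0$, we have $V_m\asymp V(\tau_m)$, where $V(\tau)=e^{(r+1)(\tau_*-\tau)}+\tau e^{-\tau}$. Since $-V'/V\asymp1$, eq. (10) gives $1/V(\tau_m)-1/V(\tau_{m+1})\asymp1$. The first index $m_0$ with $\xi_{m_0}\ge0$ therefore satisfies $m_0\asymp1/V(qL)$.

For $m>m_0$,

$$\xi_{m+1}=(r+1)\xi_m+\xi_{m-1}+O(e^{-\xi_m}+1/L). \tag{13}$$

Up to the error, this multiplies $\xi_m+\xi_{m-1}/\lambda$ by $\lambda$, and $\xi_m-\lambda\xi_{m-1}$ by $-1/\lambda$. Also $\xi_{m_0+1}\asymp1$, and the error in (13) is bounded below by $-O(1/L)$. Hence $\xi_m\asymp\lambda^{m-m_0}$. The *exit index* $m_e$, the first with $\xi_m\ge\delta_0L$, equals $m_0+\log_\lambda L+O(1)$. Each step takes a time comparable to $L$, and (4) follows. ∎

The first term of $V_m$ is the memory of a species that has not quite returned to the mutation floor. The second comes from the overlap between a takeover and the mutational supply of a later species. It dominates for $1/r<q<1/2$, which is possible exactly when $r>2$. Both terms push the orbit toward the edge of the family.

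&nbsp;

We now follow the orbit from the edge to the next ruin. From here on $r\ge2$. Consider levels $(q,B,0,D,E)$ with

$$0<q\le1-1/r,\qquad 0\le B,D\le(1-rq)_+,\qquad E\le r(1-B).$$

This class contains $X(q,B)$ for such $q$ and $B$. Away from the tie $q=B$, eqs. (2) and (3) induce the planar map

$$(q,B)\mapsto\begin{cases}
\big(q-B,\ (1-q-r(q-B))_+\big)& B<q,&\text{(a)}\\
\big(B,\ (1+q-(r+1)B)_+\big)& q<B\le1-1/r,&\text{(b)}\\
\big(1-B,\ 1-r(1-B)\big)& B>1-1/r.&\text{(c)}
\end{cases}\tag{14}$$

In (a) and (b), the first step has $\ell\ge1/r$ and sends all decaying levels to zero. A second step, of type (2), then gives a state of the form $X$. Case (c) is a single step of type (3). There $E\le r\ell$ keeps $C=0$, and the new $E$ equals $q+\ell\le(1+1/r)\ell\le r^2\ell$. So the class is invariant.

The increment is doubled in (b) and (c). If the initial levels are below 1 and no tie occurs, all these steps are regular.

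An orbit *lands* when $B=0$ and $q>q_*$, for it is then neutral. We record the factor $\rho\in Q$ by which the increment has changed, and replace $q$ by $\min(q,1-q)$.

Introduce the rays $R_p=\{(q_*-\delta,\,p\delta):0<\delta<q_*\}$. Case (a) maps the part of $R_p$ before the tie onto $R_{p'}$, with

$$\delta'=(1+p)\delta,\qquad p'=r+1/(1+p). \tag{15}$$

The ray $R_{\lambda-1}$ is invariant, with $\delta'=\lambda\delta$. The fate of its points thus depends only on $\log_\lambda\delta$ modulo 1.

**Lemma 2.** *Almost every point of $R_{\lambda-1}$ lands. Up to a null set, the ray is a countable union of intervals on which the landing time and $\rho$ are constant and $q$ is affine with nonzero slope. The landing values are dense in $Q\times(q_*,1/2)$.*

*Proof.* Call a segment *steep* if it lies in $B>0$ and has slope $-p$ with $r\le p\le r+2$. Measure length by $|dq|+|dB|$, so that all lengths are at most 2. Apart from finitely many points, the part of a steep segment $I$ that does not land at once consists of at most four intervals:

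| Interval | New value of $p$ | Expansion |
|---|---|---|
| (a), with new $B>0$ | $r+1/(1+p)$ | $\ge r+1$ |
| (a), with new $B=0$ and $q<q_*$, followed by (a) | $r+1$ | $r+2$ |
| (b), with new $B>0$ | $r+1+1/p$ | $\ge r+1$ |
| (c) | $r$ | $\ge r$ |

The images are again steep. On the first three intervals, $B\le1-rq$ gives $B<(r+1)/(r^2+r+1)\le3/7$. On the fourth, $B>1/2$. If $I$ contains intervals of both kinds, it therefore has a landing part of length at least $1/14\ge|I|/28$.

Let $Z(I)$ be the length of the set of points of $I$ that never land. For $0<\alpha<1$, the number $S=\sup_I Z(I)/|I|^\alpha$ is finite. If the intervals are $I_i$ and their expansions are $\Lambda_i$, Hölder's inequality gives

$$Z(I)\le\sum_i\Lambda_i^{-1}S(\Lambda_i|I_i|)^\alpha\le S\Big(\sum_i|I_i|\Big)^\alpha\Big(\sum_i\Lambda_i^{-1}\Big)^{1-\alpha}.$$

If only one kind occurs, $\sum\Lambda_i^{-1}\le11/12$. Otherwise $\sum\Lambda_i^{-1}\le17/12$ and $\sum|I_i|\le(27/28)|I|$. For $\alpha$ close to 1 it follows that $S\le cS$ with some $c<1$. Hence $S=0$. The landing value, $q-B$ or $B$, is nonconstant on a steep segment.

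For density, take any $R_p$ with $r\le p\le r+1$. It crosses the whole of case (b), because $pq_*>1-1/r$. Along the image $(q',B')$ of this part, $q'-B'$ increases continuously from a negative value to $1-1/r\ge1/2$. Points with $q'-B'>q_*$ land at $q'-B'$, either at once or after one application of (a). This gives all landing values with the increment doubled.

At the point where $q'-B'=q_*$ we have $B'>0$, since $B'=0$ would force $q'\ge(1+q)/(r+1)>q_*$. So $1-q'-r(q'-B')<0$ near that point. Case (a) therefore maps a neighboring interval onto an initial piece of $R_0$. By (15), an iterate of this piece covers a whole ray with $r\le p\le r+1$. Repeating the argument twice gives the factors 4 and $8\equiv1$. ∎

&nbsp;

It remains to show that the slow drift erases the memory of the previous landing. Let $\theta\mapsto w(\theta)$ be a $C^2$ curve on a compact interval, equipped with normalized Lebesgue measure in $\theta$. Write $\partial=d/d\theta$.

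We call the curve *standard*, with constant $\Gamma_1$, if its points satisfy the hypothesis of Theorem 1 for a fixed $J$ and small $\eta$, if $y_A$ sweeps an interval of length at least $L/\Gamma_1$, and if

$$\begin{gathered}
|\partial y_B|+|\partial y_C|+|\partial z|\le\eta|\partial y_A|,\qquad \|\partial w\|\le\Gamma_1|\partial y_A|,\\
\|\partial^2w\|\le\Gamma_1|\partial y_A|^2,\qquad \max|\partial y_A|\le\Gamma_1\min|\partial y_A|.
\end{gathered}$$

Put $\delta=\xi_{m_e}/L$.

**Lemma 3.** *The following hold as $\mu\to0$, uniformly over standard curves with given $J$ and $\Gamma_1$.*

*(i) Except for mass $O(1/L)$, the curve splits into intervals of constant $m_e$, on each of which $\delta$ sweeps $[\delta_0,\lambda\delta_0+o(1)]$. As functions of $\delta$, the levels after step $2m_e$ converge in $C^1$ to $X(q_*-\delta,(\lambda-1)\delta)$, and $z/L\to0$ in $C^1$. On each interval,*

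$$\max|\partial\delta|\le\Gamma\min|\partial\delta|,\qquad\|\partial^2w\|\le\Gamma(L\,\partial\delta)^2,$$

*with $\Gamma$ independent of $\Gamma_1$.*

*(ii) The law of $\log_\lambda(L\delta)$ modulo 1 converges weakly to a measure $\mathfrak m$ that depends only on $r$. Its density is bounded above and away from zero.*

*Proof.* Put $d_m=\partial\xi_m$ and $P_m=\max_{j\le m}|\partial^2\xi_j|$. By (8), $|\partial T_1|=|\partial y_A|(1+O(\eta))$, and $\partial T_{n+1}=-\partial T_n(1+o(1))$ for the remaining discarded steps. So we may orient $\theta$ to have $d_0>0$, and then $d_{-1}/d_0=1+o(1)$ and $P_0=O(d_0^2)$.

Each species has been dominant within the last six steps. By (8), $w_n$ is therefore a function of $T_{n-1},\dots,T_{n-5}$ with bounded first and second derivatives, plus a function of $w_{n-6}$ that is $O(\mu^\kappa)$ in $C^2$. Together with (11), this gives inductively, as long as $d_m$ increases,

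$$\|\partial w_n\|=O(d_m),\qquad\|\partial^2w_n\|=O(P_m+d_m^2)\qquad(n\le2m+2). \tag{16}$$

Because of the factor $\mu^\kappa$, these constants do not depend on $\Gamma_1$ after the first few steps.

The error in (10) is a holomorphic function of the state a fixed number of steps earlier, so we may differentiate it. With $\beta_m=(1+e^{-\xi_{m-1}-r\xi_m})^{-1}$, we get $d_{m+1}=(1+\Delta_m)d_m$, where

$$\Delta_m=\beta_m\Big(r+\frac{d_{m-1}}{d_m}\Big)+\chi(\tau_m-1)e^{-\tau_m}+O(\hat V_m/L)\asymp\hat V_m. \tag{17}$$

Thus $d_m$ does increase, and $\Delta_m\le r+2$.

On differentiating (10) again, the second derivatives enter with total additional weight

$$(r+1)\beta_m+\chi(\tau_m-1)e^{-\tau_m}+O(\hat V_m/L)\le\tfrac53\Delta_m ,$$

because $(r+1)/r\le3/2$. The other terms are $O(\Delta_md_m^2)$. Hence $N_m=P_m/d_m^2$ satisfies

$$N_{m+1}\le\frac{1+\frac53\Delta_m}{(1+\Delta_m)^2}N_m+O(\Delta_m)\le(1-c\Delta_m)N_m+O(\Delta_m)$$

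for some $c>0$. By the time $\xi_m$ reaches any fixed value $-R$, the sum of the $\Delta_j$ is at least of order $L$. Consequently

$$|\partial^2\xi_m|\le P_m=O(d_m^2)\qquad\text{for }\xi_m\ge-R, \tag{18}$$

with a constant independent of $R$ and $\Gamma_1$ once $\mu$ is small.

For $m>m_0$, eq. (17) reads

$$d_{m+1}=(r+1)d_m+d_{m-1}+O(e^{-\xi_m}+1/L)\,d_m .$$

The relative errors have a bounded sum up to $m_e$. So $d_m\asymp\lambda^{m-m_0}d_{m_0}$, and at the exit both $d_{m-1}/d_m$ and $\xi_{m-1}/\xi_m$ tend to $1/\lambda$. Equations (8), (11) and (12) now give the $C^1$ convergence, since $r+1/\lambda=\lambda-1$.

As $\xi_m$ increases in both $m$ and $\theta$, the sets of constant $m_e$ are intervals. All but the two end ones sweep the stated range. On each interval there is a common index $j=m_e-\log_\lambda L+O(1)$ for which $\xi_j$ is bounded. Since $d_j\ge d_0$, the interval has mass $O(1/L)$. By (18), $\log d_j$ has bounded oscillation on it, and hence so has $\log d_{m_e}$. With (16), this proves (i).

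For (ii), consider the limit of (10),

$$\xi_{j+1}=\xi_j+\log\big(1+e^{\xi_{j-1}+r\xi_j}\big),\qquad j\in\mathbb Z. \tag{19}$$

A two-sided solution is determined by $\xi_0$. To see this, note that every solution is increasing and is $O(|j|)$ as $j\to-\infty$. The difference $\zeta_j$ of two solutions obeys

$$\zeta_{j+1}=(1+r\tilde\beta_j)\zeta_j+\tilde\beta_j\zeta_{j-1},\qquad 0<\tilde\beta_j<1 .$$

If $\zeta_0=0\ne\zeta_{-1}$, then going backward $\zeta_j$ alternates in sign and at least doubles each time. This is impossible.

By compactness and this uniqueness, whenever $\xi_m\to x$ along true orbits as $\mu\to0$, the shifted sequence $\xi_{m+j}$ converges to the solution of (19) with $\xi_0=x$. Every real $x$ occurs in this way. For that solution put

$$f(x)=\xi_1,\qquad \Psi(x)=\lim_{j\to\infty}\lambda^{-j}\xi_j>0 .$$

By (13), the error in this limit is $O(\lambda^{-j})$, locally uniformly in $x$. The same bound holds uniformly for true orbits up to the exit. Thus $f$ and $\Psi$ are continuous, and for bounded $\xi_m$,

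$$\log_\lambda(L\delta)=\log_\lambda\Psi(\xi_m)+o(1)\pmod 1. \tag{20}$$

Now fix $R>0$ and split the curve according to the first $m$ with $\xi_m\ge-R$. The two end pieces have mass $O(1/L)$. On each other piece, $\xi_m$ sweeps $[-R,f(-R)+o(1)]$, and $f(-R)+R\le e^{-R}$. By (18), the density of $\xi_m$ there is constant up to a factor $1+O(e^{-R})$.

Let $\mathfrak m_R$ be the image of the uniform law on $[-R,f(-R)]$ under $\log_\lambda\Psi$ modulo 1. By (20), every weak limit of the laws in (ii), along any sequence of standard curves, lies within $O(e^{-R})$ of $\mathfrak m_R$ in total variation. This holds for every $R$. So there is only one such limit, $\mathfrak m=\lim\mathfrak m_R$, and it is determined by (19). The bounds on its density follow from (i). ∎

*Proof of Theorem 2.* Give $\log_\lambda\delta$ the law $\mathfrak m$ rotated by $-\omega$. Define $\Pi_\omega$ as the resulting law of $(\rho,\gamma(q))$, where $(\rho,q)$ is the landing value of Lemma 2. For $r\ge2$, $\gamma$ is a piecewise affine increasing bijection from $(q_*,1/2)$ onto $(0,1/2)$. Lemmas 2 and 3(ii) give absolute continuity and full support.

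By a *branch* we mean a compact interval in $(\delta_0,\lambda\delta_0)$ on which the limit orbit is regular and affine up to landing, all signs in (2) and (3) are constant, and the landing value avoids $1/2$. By Lemma 2, finitely many disjoint branches carry all but an arbitrarily small part of the limiting mass.

Restrict an interval from Lemma 3(i) to a branch. By the $C^1$ convergence following (8), a bounded number of steps carries it to a curve that is $C^1$-close to $X(q(\delta),0)$, with $dq/d\delta\ne0$. The step maps have bounded first and second derivatives, so this curve is again standard. Its $J$ and its constant depend only on the branch and on $\Gamma$.

The increment changes at least once on the way, so the old visit ends. The runs in between have bounded length and are not visits. By Theorem 1, the new visit has exponent $\gamma(q(\delta))+o(1)$.

We show by induction on $n$ that, for intervals $H_i$ and uniformly over standard curves,

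$$\Pr\{\rho_i=\hat\rho_i,\ \gamma_i\in H_i\ \text{ for }1\le i\le n\}\longrightarrow\prod_{i=1}^n\Pi_\omega(\{\hat\rho_i\}\times H_i).$$

Choose the finitely many branches so that $\gamma(q)$ also avoids the endpoints of $H_1$. By Lemma 3(ii), the mass of each branch converges to its limiting mass. Up to $o(1)$, this mass is a union of $\theta$-intervals that are carried to standard curves, and the conditional measure on each is again Lebesgue measure in $\theta$. Apply the induction hypothesis to these curves, and then let the omitted mass tend to zero.

The same argument gives assertion 1. Finally, the initial box is foliated by standard segments parallel to the $y_A$ axis, and Fubini's theorem completes the proof. ∎

*Proof of Theorem 3.* By Lemma 2, choose for each target a branch whose values $(\rho,\gamma(q))$ lie inside it. Since $\Gamma$ does not depend on $\Gamma_1$, one class of standard curves contains all the curves that these branches produce.

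For small $\mu$, every curve of this class contains, for each target, a compact subinterval that is carried to another curve of the class and whose next visit realizes that target. Nested intervals now give every infinite sequence.

For the entropy, take two targets, with $\rho=2$ and $\rho=4$. The $2^n$ words of length $n$ give $2^n$ different successions of dominant species within a time $O_\mu(n)$. In each of its steps, such an orbit passes within $o(1)$ of the saddle of the dominant species. Two of these orbits that stayed within distance $1/4$ would therefore have the same succession. So the orbits are $1/4$-separated. They lie in a compact forward-invariant set, because $\frac{d}{dt}\sum x_i\le\sum x_i-b(\sum x_i)^2$. The entropy is thus positive. ∎

&nbsp;

In summary, the picture of ref. 4 holds for $r\ge2$ and all sufficiently small mutation rates. An orbit drifts to the edge of a neutral family, leaves along an unstable ray, and lands on a neutral family again. The drift is so slow that it randomizes the phase of departure. As a result, the deterministic equation produces asymptotically independent jumps, and its lifetimes follow no single power of $\mu$.

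Several questions remain. For $1<r<2$ we have proved only Theorem 1, since the planar reduction (14) uses $r\ge2$. We give no explicit threshold for $\mu$, and we have not decided whether $\Pi_\omega$ really varies with $\omega$. Theorem 2 concerns any fixed number of visits as $\mu\to0$. Whether a set of positive volume itinerates forever at a fixed $\mu$ is left open.

&nbsp;
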